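\documentclass[a4paper,pra,twocolumn,notitlepage]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\newtheorem{theorem}{Theorem}
\newtheorem{result}[theorem]{Result}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}

\begin{document}
\title{Information Causality with unlimited resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Information Causality limits the data that a receiver can access at random to the capacity of the channel from the sender. Bounds on nonlocality are derived from it one protocol at a time, and it is much harder to show that no protocol can do better. In this work, we give an inequality for a single pair of devices which guarantees that the principle holds in all protocols, with any number of copies, any channel and, in its matrix form, any shared entanglement. It shows that one pair and an additive noisy channel are optimal for all random access boxes, whether or not their errors are unbiased. It also shows that every nonsignaling box with $n$ settings per party obeys the principle at visibility $1/\sqrt{n}$, or $1/\sqrt{32n}$ in the presence of entanglement. We construct a game in which these boxes win more often than any quantum strategy by a factor of order $\sqrt{n}/\log n$. Information Causality therefore fails to approximate quantum correlations within any constant factor, even if all quantum resources can be used to test it.
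\end{abstract}

\maketitle

\section{Introduction}

Information Causality (IC) is an attempt to explain the limits of quantum nonlocality in terms of information alone~\cite{IC}. It demands that a receiver who may ask for any entry of a distant database can gain, summed over the entries, no more than the capacity of the channel that he is given. The principle implies Tsirelson's bound~\cite{IC}, and its version for correlated data~\cite{Chaves,JGM} recovers all quantum correlators of the simplest Bell scenario~\cite{GM,PB}. It also excludes some macroscopically local correlations~\cite{ML,CSS}, and even some almost-quantum ones~\cite{DB,CP}.

Each of these results rests on a particular protocol. Miklin and Paw{\l}owski~\cite{MP} showed that, when errors are unbiased, protocols based on concatenation can be replaced by one pair of devices (one \emph{box}) and a noisy channel. This improved the bounds of Ref.~\cite{CSS}. The improved bounds were later shown to be optimal among symmetric channels and correlated data for that protocol~\cite{JMG}. To find the true strength of IC, however, one has to control all protocols, with arbitrarily many boxes wired adaptively. Two recent works go in this direction. Pompili and Weilenmann~\cite{PW} found a sufficient condition for IC with any number of copies, and used it to exhibit post-quantum boxes that obey the principle. Bagci and Oikonomou~\cite{BO} showed that IC allows unbounded violations of quantum Bell bounds if the number of copies is limited, and left unlimited reuse open. These works consider boxes assisted by classical randomness, although a tester of IC could also use entanglement.

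In this work, we reduce the task of controlling all protocols to an inequality for one box. With it we: (a) extend the main result of Ref.~\cite{MP}, for random access boxes, from concatenation to all protocols and from unbiased to arbitrary errors; (b) show that \emph{every} nonsignaling box with $n$ settings per party obeys IC at a visibility of order $1/\sqrt n$, with unlimited copies and entanglement; (c) show that quantum theory can fail to reproduce such a box already at a visibility of order $(\log n)/n$. Together, (b) and (c) give our main result, an unbounded gap between IC and quantum theory with no restriction on the number of boxes, the channel or the entanglement.

\section{IC and protocols with many boxes}

We first fix the class of protocols. All alphabets and dimensions are finite but arbitrary, and logarithms are natural unless a base is shown. The sender holds data $w=(w_0,\dots,w_{N-1})$ with any joint distribution. The parties share randomness $\lambda$, any number of nonsignaling boxes $P(a,b|x,y)$, and possibly an entangled state. These resources are independent of each other and of $w$. The sender's setting and outcome are $x$ and $a$, and the receiver's are $y$ and $b$.

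The sender performs a sequence of steps. In each step she either uses a fresh box or applies a quantum instrument to her share of the state (private coins are a special case). Every choice may depend on $w$, $\lambda$ and her earlier outcomes. We denote her complete record by $\tau$. She then feeds a function of $(w,\lambda,\tau)$ into a classical channel of capacity $C$, whose output is $m$. The receiver learns $m$ and an index $i$, uses his boxes and quantum system in an equally adaptive way and in any order, and obtains a record $s_i$. We take IC in the strong form
\begin{equation}\label{eq:IC}
\sum_{i=0}^{N-1} I(w_i;\lambda,m,s_i\,|\,w_{<i})\leq C,
\end{equation}
where $w_{<i}=(w_0,\dots,w_{i-1})$. For independent data, each term is at least the mutual information between $w_i$ and any guess of it. Hence Eq.~(\ref{eq:IC}) implies the formulations of Refs.~\cite{IC,MP}, as well as the extended one of Ref.~\cite{JGM}.

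We use the following standard facts, in which $T(H)=\Tr\exp H$ for Hermitian $H$, and $D(q\|p)$ is the relative entropy.
\begin{itemize}
\item[(i)] $\log\E_p\exp f=\max_q\,[\E_q f-D(q\|p)]$.
\item[(ii)] $T$ is convex and monotone, and $\exp\Tr(\rho H)\leq T(\log\rho+H)$ for every state $\rho>0$.
\item[(iii)] The map $W\mapsto T(H+\log W)$ is concave and monotone on $W>0$ (Lieb's theorem~\cite{Lieb}).
\item[(iv)] $\sum_s\Pi_s\log L_s\leq\log\sum_s\Pi_sL_s$ for a POVM $\{\Pi_s\}$ and numbers $L_s>0$ (operator Jensen inequality).
\end{itemize}

\section{Replacing all protocols with one inequality}

The receiver's half of a box is described by a table $\omega(b|y)$ of conditional probabilities. After the sender has used the box, this table is $P(b|a,x,y)$. An \emph{assignment} $z=(z_y)_y$ lists one outcome for each setting of the receiver, and we identify it with a deterministic table. A box is local when its tables can be simulated by a random assignment. We ask for less, namely that a random assignment dominates their exponential moments.

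We call a distribution $\nu$ on assignments a \emph{certificate} for $P$ if, for every $x$ and all real numbers $F_y(b)$,
\begin{multline}\label{eq:cert}
\sum_aP(a|x)\,T\Big(\sum_{y,b}P(b|a,x,y)F_y(b)\Big)\\
\leq\sum_z\nu(z)\,T\Big(\sum_yF_y(z_y)\Big).
\end{multline}
We call it a \emph{matrix certificate} if the same holds for Hermitian matrices $F_y(b)$ of every size.

\begin{result}\label{res:cert}
If each of the shared boxes has a certificate, then every protocol without entanglement satisfies Eq.~(\ref{eq:IC}). If each has a matrix certificate, then so does every protocol with entanglement.
\end{result}

It is useful to see first how this relates to earlier work. Let $q$ be a distribution of $a$, and let $q_y(b)=\sum_aq(a)P(b|a,x,y)$. Suppose that for all $x$ and $q$
\begin{equation}\label{eq:prod}
\sum_yD\big(q_y\|P(\cdot|y)\big)\leq D\big(q\|P(\cdot|x)\big).
\end{equation}
Then the product distribution $\nu_0(z)=\prod_yP(z_y|y)$ is a certificate. Indeed, by (i) the logarithm of the left-hand side of Eq.~(\ref{eq:cert}) equals $\max_q[\sum_y\E_{q_y}F_y-D(q\|P(\cdot|x))]$. By Eq.~(\ref{eq:prod}) and (i) again, this is at most $\sum_y\log\E_{P(\cdot|y)}\exp F_y$. This is the entropic duality for Brascamp--Lieb inequalities~\cite{CCE}, and for general $\nu$ Eq.~(\ref{eq:cert}) is akin to their forward-reverse form~\cite{LCCV}.

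The condition of Ref.~\cite{PW} is that the contraction coefficients $\eta_{xy}=\sup_qD(q_y\|P(\cdot|y))/D(q\|P(\cdot|x))$ obey $\sum_y\eta_{xy}\leq1$, which implies Eq.~(\ref{eq:prod}). Related quantities were shown to be monotone under wirings in Ref.~\cite{BG}. What is new in Result~\ref{res:cert} is the freedom to choose a correlated $\nu$, and the matrix version. We will need both.

\begin{proof}
We treat both statements together. Without entanglement, all matrices below are numbers. Let $\rho$ be the initial state of the receiver's quantum system, and $\rho_\tau$ its state conditioned on a full or partial record $\tau$, for given $(w,\lambda)$. We may assume that all these states are positive definite, since a slight depolarization of the receiver's system changes the left-hand side of Eq.~(\ref{eq:IC}) continuously. We may also assume that the sender uses all the boxes, as she can ignore outcomes. Let $\omega^\tau$ be the list of the receiver's tables at the end.

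\emph{Step 1: replacing the boxes.} Let $F$ be a Hermitian matrix that depends on the list of tables and is affine in each of them. We claim that, for fixed $(w,\lambda)$,
\begin{equation}\label{eq:tensor}
\E_\tau\,T\big(\log\rho_\tau+F(\omega^\tau)\big)\leq\E_{\mathbf z}\,T\big(\log\rho+F(\mathbf z)\big),
\end{equation}
where $\mathbf z$ consists of one assignment for each box, drawn independently from the certificates.

We use induction on the number of the sender's steps. With no steps there are no boxes, and the two sides agree. Suppose that her first step is an instrument, whose outcome $o$ has probability $p_o$ and leaves the state $\rho_o$. By induction, the left-hand side is at most $\E_{\mathbf z}\sum_op_oT(\log\rho_o+F(\mathbf z))$. Since $\sum_op_o\rho_o=\rho$, the claim follows from (iii).

Suppose instead that she first uses a box with setting $x$. The outcome $a$ leaves $\rho$ unchanged and fixes the table $\omega_a=P(\cdot|a,x,\cdot)$. Induction applied to the other boxes gives the upper bound
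\begin{equation}
\E_{\mathbf z'}\sum_aP(a|x)\,T\big(\log\rho+F(\omega_a,\mathbf z')\big).
\end{equation}
For fixed $\mathbf z'$, the argument of $T$ is affine in $\omega_a$, so it has the form $\sum_{y,b}\omega_a(b|y)F_y(b)$. Equation~(\ref{eq:cert}) now gives Eq.~(\ref{eq:tensor}).

\emph{Step 2: choosing $F$.} Given $(i,\lambda,m)$ and a list of tables $\omega$, the receiver's procedure is a POVM $\{\Pi_i(s|\omega)\}_s$ on his quantum system. Each element is a fixed positive operator multiplied by one entry $\omega_j(b_j|y_j)$ for every box $j$ used in the record $s$. It is therefore affine in each table. Given $(w,\lambda,\tau,m)$, the record $s$ occurs with probability $\Tr[\rho_\tau\Pi_i(s|\omega^\tau)]$.

Take any strictly positive conditional distributions $Q_i$ and define
\begin{equation}
\begin{split}
L_i(s)&=\frac{Q_i(w_i|w_{<i},\lambda,m,s)}{p(w_i|w_{<i},\lambda,m)},\\
F(\omega)&=\sum_{i,s}\Pi_i(s|\omega)\log L_i(s),
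\end{split}
\end{equation}
where $p$ is the distribution in the protocol. The function $F$ depends on $(w,\lambda,m)$ but not on $\tau$, and $\sum_i\E\log L_i(s_i)=\E\Tr[\rho_\tau F(\omega^\tau)]$. For each $(w,\lambda,m)$ we apply (i) to the distributions $p(\tau|w,\lambda,m)$ and $p(\tau|w,\lambda)$, followed by (ii) and Eq.~(\ref{eq:tensor}). Averaging and using the concavity of the logarithm, we get
\begin{multline}\label{eq:DV}
\sum_i\E\log L_i(s_i)\leq I(\tau;m|w,\lambda)\\
+\log\E_{w,\lambda,m}\E_{\mathbf z}\,T\big(\log\rho+F(\mathbf z)\big).
\end{multline}

\emph{Step 3: the last term is not positive.} Fix $(\mathbf z,\lambda,m)$ and let $W_i=\sum_s\Pi_i(s|\mathbf z)L_i(s)$. By (iv), $F(\mathbf z)\leq\sum_i\log W_i$. The matrix $W_i$ depends only on $w_0,\dots,w_i$, and its average over $w_i$, given $w_{<i}$, is at most $\id$. We average over $w_{N-1},\dots,w_0$ in turn and apply (iii) each time, as in the proof of matrix Chernoff bounds~\cite{Tropp}. This removes the terms $\log W_i$ one by one and leaves $T(\log\rho)=1$.

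Now let each $Q_i$ tend to the true conditional distribution of $w_i$. Equation~(\ref{eq:DV}) becomes
\begin{equation}
\sum_iI(w_i;s_i|w_{<i},\lambda,m)\leq I(\tau;m|w,\lambda).
\end{equation}
We add $\sum_iI(w_i;\lambda,m|w_{<i})=I(w;m|\lambda)$ to both sides. The left-hand side is then that of Eq.~(\ref{eq:IC}), and the right-hand side is $I(w,\tau;m|\lambda)\leq C$.
\end{proof}

\section{Exact bounds and an unbounded gap}

In this section, we first return to the boxes of Refs.~\cite{CSS,MP}, for which a product certificate is exact. We then use correlated certificates to go far beyond the quantum set.

A \emph{random access box} has outcomes in $\mathbb Z_d$ and settings $y\in\{0,\dots,n-1\}$ and $x=(x_0,\dots,x_{n-1})\in\mathbb Z_d^n$ with $x_0=0$. It is given by
\begin{equation}
P(a,b|x,y)=\tfrac1d\,\pi_y(b-a-x_y),
\end{equation}
where the error distributions $\pi_y$ on $\mathbb Z_d$ are arbitrary. We write $*$ for convolution and $H$ for the Shannon entropy.

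\begin{result}\label{res:rac}
A random access box satisfies Eq.~(\ref{eq:IC}) in all protocols without entanglement if and only if
\begin{equation}\label{eq:rac}
\sum_{y=0}^{n-1}\big[\log d-H(q*\pi_y)\big]\leq\log d-H(q)
\end{equation}
for every distribution $q$ on $\mathbb Z_d$. If any such protocol violates IC, then so does one with a single box, independent uniform data and an additive noisy channel.
\end{result}

\begin{proof}
For these boxes, Eq.~(\ref{eq:rac}) is Eq.~(\ref{eq:prod}), so it is sufficient by Result~\ref{res:cert}. For necessity we use the protocol of Refs.~\cite{vanDam,MP} with $N=n$. The sender sets $x_y=w_y-w_0$ and sends $w_0-a$ through the channel that adds noise distributed as $q$. Its capacity is $\log d-H(q)$. The receiver sets $y=i$ and guesses $m+b$, which is $w_i$ plus independent noise distributed as $q*\pi_i$. For this protocol IC implies Eq.~(\ref{eq:rac}).
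\end{proof}

For unbiased errors with bias $e$, the worst $q$ is that of a symmetric channel (see Appendix~\ref{app:sym}). Equation~(\ref{eq:rac}) then becomes the condition $nI_d(e_ce)\leq I_d(e_c)$ of Ref.~\cite{MP}, required for all $e_c\in[0,1]$. The bounds reported there for $n=2$, namely $e=0.702$, $0.696$, $0.690$ and $0.648$ for $d=3,4,5$ and $20$, are thus final for this direction of communication without entanglement. This special case can also be deduced from the condition of Ref.~\cite{PW}. For general errors that condition is only sufficient, while Eq.~(\ref{eq:rac}) is exact.

We now take an arbitrary nonsignaling box $P$ and mix it with the product of its marginals,
\begin{equation}
P_e(a,b|x,y)=eP(a,b|x,y)+(1-e)P(a|x)P(b|y).
\end{equation}
If the sender has $n$ settings, then $P_{1/n}$ is local, because the shared randomness can guess her setting. IC tolerates the square root of this visibility.

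\begin{result}\label{res:vis}
Let $P$ be any nonsignaling box with at most $n\geq2$ settings per party and any numbers of outcomes. Then $P_e$ has a certificate if $e\leq1/\sqrt n$, and a matrix certificate if $e\leq1/\sqrt{32n}$. This holds whichever party is the sender.
\end{result}

For $n=2$, the first bound is optimal, since for the Popescu--Rohrlich box it is Tsirelson's bound. The condition of Ref.~\cite{PW} does not give this result. If the outcomes of $P$ are uniform on $d$ values and determine each other, then the coefficients $\eta_{xy}$ of $P_e$ tend to $e$ as $d\to\infty$, and that condition stops at the local value $e=1/n$. Our certificate has two parts. A product part accounts for the sender learning a little about her outcome, and a correlated part accounts for her learning a lot.

\begin{proof}
By repeating settings, we may assume that each party has exactly $n$. Let $\nu_0(z)=\prod_yP(z_y|y)$ as before, and let
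\begin{equation}
\nu_1(z)=\frac1n\sum_{x',a}P(a|x')\prod_yP(z_y|a,x',y).
\end{equation}
We take $\nu=\theta\nu_0+(1-\theta)\nu_1$, with $\theta\in[0,1]$ to be chosen.

Fix $x$ and the matrices $F_y(b)$. Write $F_y(b)=\bar F_y+f_y(b)$, where $\sum_bP(b|y)f_y(b)=0$, and let $H_0=\sum_y\bar F_y$. For a random Hermitian matrix $Y$ with zero mean, define
\begin{equation}
J(Y)=\E\,T(H_0+Y)-T(H_0).
\end{equation}
By (ii), $J$ is nonnegative and convex, and it does not increase if $Y$ is replaced by a conditional expectation of $Y$. In particular, $J(tY)\leq tJ(Y)$ for $0\leq t\leq1$.

Let $g_y(a)=\sum_bP(b|a,x,y)f_y(b)$ and $G=\frac1n\sum_yg_y(a)$, where $a$ is drawn from $P(\cdot|x)$. Since $P$ is nonsignaling, $\E G=0$. The left-hand side of Eq.~(\ref{eq:cert}) for the box $P_e$ is $T(H_0)+J(enG)$.

We bound the two parts of the right-hand side from below. In $\nu_1$, the matrix $\sum_yf_y(z_y)$ has zero mean for every $x'$. We keep only the term $x'=x$ and condition on $a$, which gives $T(H_0)+\frac1nJ(nG)$. To sample $\nu_0$, we draw $a_0,\dots,a_{n-1}$ independently from $P(\cdot|x)$, and then each $z_y$ from $P(\cdot|a_y,x,y)$. Conditioning on the $a_y$ replaces $\sum_yf_y(z_y)$ by $\sum_yg_y(a_y)$. Conditioning only on their unordered list replaces it by $\frac1n\sum_{y,y'}g_y(a_{y'})$. This is distributed as $S_n$, where $S_k=G_1+\dots+G_k$ is a sum of independent copies of $G$. It is therefore enough to prove that
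\begin{equation}\label{eq:goal}
J(enG)\leq\theta J(S_n)+\frac{1-\theta}{n}J(nG).
\end{equation}
The left-hand side grows with $e$, so we only consider the largest $e$.

For numbers, Bernoulli's inequality gives $J(S_n)=\exp(H_0)[(\E\exp G)^n-1]\geq nJ(G)$. Moreover, $J(tG)/t^2$ is convex in $t>0$, because
\begin{equation}\label{eq:psi}
\frac{\exp(ts)-1-ts}{t^2}=s^2\int_0^1(1-u)\exp(uts)\,du
\end{equation}
for every real $s$. We choose $\theta=\sqrt n/(\sqrt n+1)$, so that $\sqrt n=\theta\cdot1+(1-\theta)\cdot n$. Convexity gives
\begin{equation}
\frac{J(\sqrt n\,G)}{n}\leq\theta J(G)+(1-\theta)\frac{J(nG)}{n^2},
\end{equation}
and Eq.~(\ref{eq:goal}) follows with $e=1/\sqrt n$.

For matrices, the exponential of a sum does not factorize. In Appendix~\ref{app:matrix} we prove Eq.~(\ref{eq:goal}) by a different argument, with $\theta=\frac12$ and $e=1/\sqrt{32n}$.
\end{proof}

It remains to find a box that is far from quantum at these visibilities. In a \emph{unique game}~\cite{KRT}, the parties receive independent uniform settings $x,y\in\{0,\dots,n-1\}$, and they win if $b=\sigma_{xy}(a)$ for given permutations $\sigma_{xy}$ of $d$ outcomes. The \emph{quantum value} is the supremum of the winning probability over all states and measurements on a tensor product of two Hilbert spaces.

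\begin{result}\label{res:gap}
For all integers $n\geq3$ and $r\geq1$, there is an explicit unique game with $n$ settings per party and $d=n^{O(r)}$ outcomes whose quantum value is at most
\begin{equation}\label{eq:qval}
8\,(3n^2)^{1/r}\,\frac{\log n}{n}.
\end{equation}
The game is won with probability at least $1/\sqrt{32n}$ by a box that obeys IC in both directions, for any number of copies, any channel and any shared entanglement. If the protocols do not use entanglement, $1/\sqrt{32n}$ can be replaced by $1/\sqrt n$.
\end{result}

\begin{proof}
The game and the bound~(\ref{eq:qval}) are given in Appendix~\ref{app:game}. The box $P(a,b|x,y)=\frac1d\delta_{b,\sigma_{xy}(a)}$ has uniform marginals, so it is nonsignaling, and it always wins. Hence $P_e$ wins with probability at least $e$, and Results~\ref{res:cert} and~\ref{res:vis} apply.
\end{proof}

For $r=\lceil\log_2(3n^2)\rceil$, the quantum value is at most $16(\log n)/n$. The winning probability allowed by IC is then larger by a factor of at least
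\begin{equation}
\frac{\sqrt n}{91\log n},
\end{equation}
or $\sqrt n/(16\log n)$ if IC is tested without entanglement. For constant $r$, the number of outcomes is polynomial in $n$, and the factor is of order $n^{1/2-2/r}/\log n$.

Table~\ref{tb} compares this with the closest earlier results. A growing gap could also be obtained by playing many copies of a box from Ref.~\cite{PW} in parallel and applying a threshold repetition theorem~\cite{Threshold}. The exponent of $n$ would then be governed by the small excess of one copy, and protocols with entanglement would not be covered.

\begin{table}
\begin{tabular}{|l|c|c|c|}
\hline
 & Copies & Assistance & Quantum bound\\
 & & & exceeded by\\
\hline
Ref.~\cite{PW} & unlimited & classical & a constant\\
\hline
Ref.~\cite{BO} & limited & classical & unbounded factor\\
\hline
Result~\ref{res:gap} & unlimited & quantum & factor $\sqrt n/(91\log n)$\\
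\hline
\end{tabular}
\caption{Post-quantum boxes known to obey IC. The first two columns describe the protocols that are covered. The factor in Ref.~\cite{BO} compares biases of a game with binary outcomes, and ours compares winning probabilities.}
\label{tb}
\end{table}

\section{Discussion}

We have given a condition on one box that rules out a violation of IC in every protocol. For random access boxes the condition is also necessary, so the method of Ref.~\cite{MP} is optimal for them. In general it shows that IC is much weaker than quantum theory. The largest visibility at which all boxes with $n$ settings become quantum lies between $1/n$ and $16(\log n)/n$, while IC accepts all of them at a visibility of order $1/\sqrt n$. Since the protocols in Result~\ref{res:cert} include all wirings, one may add all these boxes to quantum theory at once, and nothing built from them violates IC.

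Several questions remain. Expanding Eq.~(\ref{eq:cert}) to second order in $F$ gives the covariance condition of Macroscopic Locality~\cite{ML}. Our method therefore does not answer the question of Ref.~\cite{BO} whether a box outside that set can obey IC with unlimited copies, and in this respect their examples are stronger than ours. We do not know whether entanglement, or communication in the opposite direction, tightens the bounds in Result~\ref{res:rac}. We also do not know whether the constant $32$ in Result~\ref{res:vis} and the logarithm in Result~\ref{res:gap} are needed, and we have not proved Eq.~(\ref{eq:qval}) for commuting-operator strategies. Finally, it would be interesting to find all Bell scenarios in which a certificate is necessary for IC.

\appendix

\section{The optimal channel for unbiased errors}
\label{app:sym}

The following reduction is known~\cite{GP,JMG}, and we include it for completeness. For unbiased errors, $\pi_y(k)=e\delta_{k,0}+(1-e)/d$ with $0\leq e<1$. Write $q(a)=(1+t_a)/d$, where $t_a\geq-1$ and $\sum_at_a=0$. Equation~(\ref{eq:rac}) reads $\sum_ah(t_a)\leq0$, where
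\begin{equation}
h(t)=n(1+et)\log(1+et)-(1+t)\log(1+t).
\end{equation}
The sign of $h''(t)$ is that of $ne^2(1+t)-(1+et)$, which is affine in $t$ and negative at $t=-1$. Hence $h$ is concave up to some $t_0\leq\infty$ and convex beyond it.

If two of the $t_a$ exceed $t_0$, we move them apart at fixed sum until one of them equals $t_0$. We then replace all values not exceeding $t_0$ by their mean. Neither operation decreases $\sum_ah(t_a)$. So it suffices to consider $q(a)=e_c\delta_{a,0}+(1-e_c)/d$ with $e_c\in[0,1]$. For this $q$ we have $\log d-H(q)=I_d(e_c)$ in the notation of Ref.~\cite{MP}, and $\log d-H(q*\pi_y)=I_d(e_ce)$.

\section{Technical details of the proof of Result~\ref{res:vis}}
\label{app:matrix}

We use Stahl's theorem~\cite{Stahl}, formerly the Bessis--Moussa--Villani conjecture. It states that for a Hermitian matrix $A$ and a positive semidefinite matrix $B$, the function $t\mapsto\Tr\exp(A-tB)$, $t\geq0$, is the Laplace transform of a positive measure. Shifting $B$ by a multiple of $\id$, we obtain $T(A+tY)=\int\exp(ts)\,d\mu(s)$ with $\mu\geq0$, for any Hermitian $A$ and $Y$.

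Let $\ell=\lceil n/2\rceil$ and $S_0=0$. For $0\leq k<\ell$, define
\begin{equation}
\Delta_k(t)=J(S_k+tG_{k+1})-J(S_k).
\end{equation}
We apply Stahl's theorem to each value of $(S_k,G_{k+1})$ and average. Since $G_{k+1}$ has zero mean and is independent of $S_k$, we have $\Delta_k'(0)=0$. Therefore $\Delta_k(t)=\int[\exp(ts)-1-ts]\,d\mu_k(s)$ for a positive measure $\mu_k$. By Eq.~(\ref{eq:psi}), $\Delta_k(t)/t^2$ is nonnegative and convex.

Take $t_1=\sqrt{n/2}$ and $t_2=n/2$, so that $1\leq t_1\leq t_2$. When $t_1$ is written as a convex combination of $1$ and $t_2$, the weight of $t_2$ is at most $t_1/t_2$. Hence
\begin{equation}\label{eq:three}
\Delta_k(t_1)\leq t_1^2\,\Delta_k(1)+(t_1/t_2)^3\Delta_k(t_2).
\end{equation}
We now bound the three terms.

First, conditioning gives $J(S_k+t_1G_{k+1})\geq J(t_1G)$ and $J(S_k)\leq J(S_n)$. Thus $\Delta_k(t_1)\geq J(t_1G)-J(S_n)$.

Second, the sum $\sum_{k<\ell}\Delta_k(1)$ telescopes to $J(S_\ell)\leq J(S_n)$.

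Third, $S_k+t_2G_{k+1}$ is a convex combination of the matrices $(k+t_2)G_j$ with $j\leq k+1$, and $k+t_2\leq n$. Thus $\Delta_k(t_2)\leq J(nG)$.

We average Eq.~(\ref{eq:three}) over $k$, and use $t_1^2\leq\ell$ and $(t_1/t_2)^3=(2/n)^{3/2}\leq2/n$. The result is
\begin{equation}
J(t_1G)\leq2J(S_n)+\frac2nJ(nG).
\end{equation}
Since $J(t_1G/4)\leq J(t_1G)/4$, Eq.~(\ref{eq:goal}) holds with $\theta=\frac12$ and $e=t_1/(4n)=1/\sqrt{32n}$.

\section{The game of Result~\ref{res:gap}}
\label{app:game}

Given a unique game, let $\Gamma$ be the bipartite graph with vertices $(x,a)$ and $(y,b)$, joined whenever $b=\sigma_{xy}(a)$. Every vertex has one neighbor for each of the $n$ settings of the other party. We write $i\sim j$ for adjacent vertices. We first construct a game for which $\Gamma$ has no cycle of length at most $2r$, and then show that this property implies Eq.~(\ref{eq:qval}).

\subsection{Construction}

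We follow Margulis's construction of graphs without short cycles~\cite{Margulis}. The matrices $U_1=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $U_2=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free group~\cite{Sanov}. So do the $n^2$ conjugates
\begin{equation}
\gamma_{xy}=U_1^kU_2U_1^{-k}=\begin{pmatrix}1+4k&-8k^2\\2&1-4k\end{pmatrix},\quad k=nx+y.
\end{equation}
These matrices and their inverses have norm at most $3+8k^2\leq8n^4$. Let $p$ be the smallest prime larger than $(8n^4)^{2r}+1$. A nonempty reduced word of length at most $2r$ in the $\gamma_{xy}$ differs from $\id$ by a nonzero integer matrix with entries smaller than $p$ in modulus. It therefore differs from $\id$ modulo $p$ as well.

We take $\mathrm{SL}_2(\mathbb Z_p)$ as the set of outcomes, so that $d<p^3=n^{O(r)}$, and we set $\sigma_{xy}(a)=a\gamma_{xy}$. Consecutive edges of a cycle in $\Gamma$ belong to different pairs $(x,y)$. A cycle thus spells a reduced word that equals $\id$ modulo $p$, and its length must exceed $2r$.

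\subsection{Maximally entangled states}

Let $A_i\geq0$ be matrices of size $\delta$, one for each vertex of $\Gamma$, such that those belonging to any one setting sum to $\id$. We show that
\begin{equation}\label{eq:trace}
\frac1{n^2}\sum_{\text{edges }\{i,j\}}\Tr A_iA_j\leq v_0\,\delta,\qquad v_0=\frac{8(3n^2)^{1/r}}{n}.
\end{equation}
Let $\mathcal E=\sum_{i\sim j}\Tr A_iA_j$, where the sum runs over ordered pairs. Define block matrices, indexed by vertices, by
\begin{equation}
M_{ij}=A_i^{1/2}A_j^{1/2},\qquad\tilde M_{ij}=\begin{cases}M_{ij},&i\sim j,\\0,&\text{otherwise},\end{cases}
\end{equation}
and let $Z$ be block diagonal with $Z_i=\sum_{j\sim i}M_{ij}M_{ji}$. The matrix $M$ is a Gram matrix and $\sum_iA_i=2n\id$, so $M\geq0$, $\|M\|=2n$ and $\Tr M=2n\delta$. We also have $0\leq Z\leq n\id$ and
\begin{equation}
\Tr\tilde MM=\Tr\tilde M^2=\Tr Z=\mathcal E,\qquad\Tr ZM\leq\mathcal E.
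\end{equation}
For $t>0$, put $V=(\id+t^2Z)^{1/2}$ and $K=tV^{-1}\tilde MV^{-1}$.

Consider a tree contained in $\Gamma$, and let $\tilde M'$ and $K'$ be obtained from $\tilde M$ and $K$ by keeping only the blocks on its edges. Choose a root. For any block vector $\xi$ and any vertex $j$ with parent $i$,
\begin{equation}
2t\,|\langle\xi_j,M_{ji}\xi_i\rangle|\leq\|\xi_j\|^2+t^2\langle\xi_i,M_{ij}M_{ji}\xi_i\rangle.
\end{equation}
Summing over $j$ gives $|\langle\xi,t\tilde M'\xi\rangle|\leq\langle\xi,V^2\xi\rangle$, that is, $\|K'\|\leq1$. This is an operator-valued form of the positivity of the Bethe Hessian~\cite{SKZ} on a tree.

Now let $\xi$ be supported on a single vertex. The edges reached from it by walks of length at most $r$ form a tree, because $\Gamma$ has no cycle of length at most $2r$. For this tree, $\|K^r\xi\|=\|K'^r\xi\|\leq\|K'\xi\|=\|K\xi\|$. Summing the squares over a basis, we get
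\begin{equation}
\Tr K^{2r}\leq\Tr K^2\leq t^2\mathcal E.
\end{equation}
For any $\beta>0$ we have $K\leq\beta\id+K^{2r}/\beta^{2r-1}$. We take the trace of this inequality against $VMV\geq0$, whose trace is at most $2n\delta+t^2\mathcal E$ and whose norm is at most $2n(1+t^2n)$. Since $\Tr(KVMV)=t\mathcal E$, this yields
\begin{equation}
t\mathcal E\leq\beta(2n\delta+t^2\mathcal E)+\frac{2n(1+t^2n)\,t^2\mathcal E}{\beta^{2r-1}}.
\end{equation}
Choose $\beta^{2r}=3n^2$ and $t=1/(2\beta)$. Then $2n(1+t^2n)\leq\frac32n^2$, and multiplying by $4\beta$ gives $2\mathcal E\leq8\beta^2n\delta+\mathcal E+\mathcal E/2$. Hence $\mathcal E\leq16\beta^2n\delta$. The left-hand side of Eq.~(\ref{eq:trace}) is $\mathcal E/(2n^2)$, which proves the claim.

\subsection{General states}

If $v_0>1$, Eq.~(\ref{eq:qval}) is trivial, so let $v_0\leq1$. By convexity and approximation, it suffices to consider a pure state $\sum_kc_k|kk\rangle$ of finite Schmidt rank. Let $X=\mathrm{diag}(c_k)$. Let $A_i$ be the measurement operators restricted to the Schmidt supports, with the sender's transposed. The winning probability is $\mathcal B(X,X)$, where
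\begin{equation}
\mathcal B(X,Y)=\frac1{n^2}\sum_{x,y,a}\Tr\big(XA_{(x,a)}YA_{(y,\sigma_{xy}(a))}\big).
\end{equation}
Each term is the Hilbert--Schmidt product of $A_i^{1/2}XA_j^{1/2}$ and $A_i^{1/2}YA_j^{1/2}$, so $\mathcal B$ obeys the Cauchy--Schwarz inequality on Hermitian matrices.

We decompose the state into maximally entangled ones, as in Refs.~\cite{JP,Vidick}. Let $Q_s$ project onto the basis vectors with $c_k>s$, and let $\kappa(s)=\Tr Q_s$. Then $X=\int_0^\infty Q_s\,ds$ and $\int_0^\infty2s\,\kappa(s)\,ds=1$. Equation~(\ref{eq:trace}), applied to the matrices $Q_sA_iQ_s$ on the range of $Q_s$, gives $\mathcal B(Q_s,Q_s)\leq v_0\kappa(s)$. Therefore
\begin{equation}\label{eq:b1}
|\mathcal B(Q_s,Q_{s'})|\leq v_0\sqrt{\kappa(s)\kappa(s')}.
\end{equation}
On the other hand, $|\Tr(Q_sA_iQ_{s'}A_j)|\leq\|Q_sA_i\|_2\|A_jQ_s\|_2$, and $\sum_i\|Q_sA_i\|_2^2\leq\kappa(s)$ when $i$ runs over the outcomes of one setting. Since each $\sigma_{xy}$ is a permutation, the Cauchy--Schwarz inequality in $a$ gives
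\begin{equation}\label{eq:b2}
|\mathcal B(Q_s,Q_{s'})|\leq\kappa(s).
\end{equation}

By symmetry we may integrate over $s'=us$ with $0<u<1$ only, so that
\begin{equation}
\mathcal B(X,X)\leq\int_0^1du\int_0^\infty2s\,|\mathcal B(Q_s,Q_{us})|\,ds.
\end{equation}
The inner integral is at most $1$ by Eq.~(\ref{eq:b2}). It is also at most $v_0/u$, by Eq.~(\ref{eq:b1}), the Cauchy--Schwarz inequality and $\int_0^\infty2s\,\kappa(us)\,ds=u^{-2}$. Hence
\begin{equation}
\mathcal B(X,X)\leq\int_0^1\min\Big\{1,\frac{v_0}{u}\Big\}du=v_0\Big(1+\log\frac1{v_0}\Big).
\end{equation}
Finally, $v_0\geq8/n$ implies $1+\log(1/v_0)\leq\log n$, which proves Eq.~(\ref{eq:qval}).

\begin{thebibliography}{99}
\bibitem{IC} M. Paw{\l}owski, T. Paterek, D. Kaszlikowski, V. Scarani, A. Winter, and M. \.Zukowski, Nature \textbf{461}, 1101 (2009).
\bibitem{Chaves} R. Chaves, C. Majenz, and D. Gross, Nat. Commun. \textbf{6}, 5766 (2015).
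\bibitem{JGM} P. Jain, M. Gachechiladze, and N. Miklin, Phys. Rev. Lett. \textbf{133}, 160201 (2024).
\bibitem{GM} M. Gachechiladze and N. Miklin, \emph{Information causality characterizes the set of quantum correlations in the simplest Bell scenario}, arXiv:2609.10508.
\bibitem{PB} M. Pompili and C. Budroni, \emph{Bounding single-copy information causality violations}, arXiv:2610.32783.
\bibitem{ML} M. Navascu\'es and H. Wunderlich, Proc. R. Soc. A \textbf{466}, 881 (2010).
\bibitem{CSS} D. Cavalcanti, A. Salles, and V. Scarani, Nat. Commun. \textbf{1}, 136 (2010).
\bibitem{DB} A. Das Bhowmik and M. Banik, \emph{Almost-quantum correlations violate information causality}, arXiv:2610.41444.
\bibitem{CP} A. Chaturvedi and M. Paw{\l}owski, \emph{Information causality defeats every finite NPA level}, arXiv:2611.21371.
\bibitem{MP} N. Miklin and M. Paw{\l}owski, \emph{Information Causality without concatenation}, Phys. Rev. Lett. \textbf{126}, 220403 (2021).
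\bibitem{JMG} P. Jain, N. Miklin, and M. Gachechiladze, \emph{Bounds on nonlocality and random access codes from extended information causality principle}, arXiv:2606.02416.
\bibitem{PW} M. Pompili and M. Weilenmann, \emph{Information causality does not single out the set of quantum correlations}, arXiv:2610.06604.
\bibitem{BO} G. B. Bagci and T. Oikonomou, \emph{Information causality with any fixed number of copies allows unbounded violations of quantum Bell bounds}, arXiv:2612.21109.
\bibitem{Lieb} E. H. Lieb, Adv. Math. \textbf{11}, 267 (1973).
\bibitem{CCE} E. A. Carlen and D. Cordero-Erausquin, Geom. Funct. Anal. \textbf{19}, 373 (2009).
\bibitem{LCCV} J. Liu, T. A. Courtade, P. W. Cuff, and S. Verd\'u, Entropy \textbf{20}, 418 (2018).
\bibitem{BG} S. Beigi and A. Gohari, IEEE Trans. Inf. Theory \textbf{61}, 5185 (2015).
\bibitem{Tropp} J. A. Tropp, Found. Comput. Math. \textbf{12}, 389 (2012).
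\bibitem{vanDam} W. van Dam, Nat. Comput. \textbf{12}, 9 (2013).
\bibitem{KRT} J. Kempe, O. Regev, and B. Toner, SIAM J. Comput. \textbf{39}, 3207 (2010).
\bibitem{Threshold} OpenAI, \emph{Threshold parallel repetition for finite-dimensional entangled games}, preprint, github.com/openai/math (2026).
\bibitem{GP} Y. Gu and Y. Polyanskiy, Commun. Math. Phys. \textbf{404}, 769 (2023).
\bibitem{Stahl} H. R. Stahl, Acta Math. \textbf{211}, 255 (2013).
\bibitem{Margulis} G. A. Margulis, Combinatorica \textbf{2}, 71 (1982).
\bibitem{Sanov} I. N. Sanov, Dokl. Akad. Nauk SSSR \textbf{57}, 657 (1947).
\bibitem{SKZ} A. Saade, F. Krzakala, and L. Zdeborov\'a, in \emph{Advances in Neural Information Processing Systems 27} (2014).
\bibitem{JP} M. Junge and C. Palazuelos, Commun. Math. Phys. \textbf{306}, 695 (2011).
\bibitem{Vidick} T. Vidick, J. Math. Phys. \textbf{63}, 022201 (2022).
\end{thebibliography}

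\end{document}
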